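\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\uv}{\mathrm{u}}
\newcommand{\rv}{\mathrm{r}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\name}[1]{\textsc{#1}}

\title[On compositional products and implications]{On the existence of compositional products and implications of Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computable analysis, Weihrauch lattice, residuation.}

\begin{document}

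\begin{abstract}
We give a short proof of the theorem of Brattka and Pauly that compositional products and implications of Weihrauch degrees exist. Every problem is replaced by an equivalent one whose instances begin with the number of a Weihrauch reduction. For these representatives the compositional product is ordinary composition, and the implication is its ordinary residual. A single cycle of three implications proves both facts. The argument needs a universal Turing machine, but no function spaces, currying, smn-theorem or cylinders.
\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility measures the uniform computational content of mathematical problems: $f\leqW g$ says that one call to $g$ suffices to compute $f$. A survey has been given by \name{Brattka}, \name{Gherardi} \& \name{Pauly} \cite{BGP21}.

Algorithms that make two consecutive calls lead to two operations on the degrees, the \emph{compositional product} and the \emph{implication}:
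\begin{align*}
g\star h&:=\max\nolimits_{\leqW}\{g'\circ h' : g'\leqW g\wedge h'\leqW h\},\\
(g\to f)&:=\min\nolimits_{\leqW}\{h : f\leqW g\star h\}.
\end{align*}
The first was considered by \name{Brattka}, \name{Gherardi} \& \name{Marcone} \cite{BGM12} before it was known to be total. The second is due to \name{Brattka} \& \name{Pauly}, whose central result is that both extrema always exist \cite[Corollaries~3.7 and~3.9, Theorem~3.13]{BP18}. Their proof develops a space of strongly continuous multi-valued functions, and then treats each operation by its own currying argument. More accessible representatives of the product have appeared since \cite{BGP21,Wes21,Bra26}, and these also take codes of continuous functions as inputs.

We obtain both operations at once from the formulas
\[g\star h\equivW g^\uv\circ h^\uv\qquad\text{and}\qquad(g\to f)\equivW g^\uv\backslash f,\]
the second for $\dom(g)\neq\emptyset$. Here $g^\uv$ is the disjoint union of the countably many problems that Weihrauch reductions produce from $g$, and $\backslash$ is the residual of composition. Neither ingredient is new in itself. Universal problems of this kind occur in work of \name{Nobrega} \& \name{Pauly} \cite{NP19} and of \name{Kihara} \cite{Kih22}, and the residual is a version of the weakest prespecification of \name{Hoare} \& \name{He} \cite{HH85}. Our contribution is the proof that combines them.

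Section~\ref{sec:background} recalls the definitions, and Section~\ref{sec:main} contains the entire proof. In Section~\ref{sec:appendix}, an appendix on which the proof does not depend, we check that the particular representatives chosen in \cite{BP18} have the right degrees. Section~\ref{sec:comparison} compares the argument with earlier ones.

\section{Background on Weihrauch degrees}
\label{sec:background}

Everything in this section is standard \cite{BGP21}. As usual, we assume the Axiom of Choice.

A \emph{represented space} $\mathbf X$ is a set $X$ with a partial surjection $\delta_X:\subseteq\Baire\to X$. A \emph{problem} is a multi-valued function $f:\subseteq\mathbf X\mto\mathbf Y$ between such spaces, with $\dom(f)=\{x:f(x)\neq\emptyset\}$. The \emph{composition} $gh=g\circ h$ is defined at $x$ if $\emptyset\neq h(x)\subseteq\dom(g)$, and then $gh(x)=\bigcup_{y\in h(x)}g(y)$. We say that $f'$ \emph{tightens} $f$, and write $f'\sqsubseteq f$, if $\emptyset\neq f'(x)\subseteq f(x)$ for all $x\in\dom(f)$. Composition is associative, and it preserves $\sqsubseteq$ in both arguments.

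We write $\langle\,,\rangle$ for the usual pairing on $\Baire$. For a problem $g$ on $\Baire$ we put
\[\langle\id,g\rangle(p):=\{\langle p,r\rangle:r\in g(p)\},\qquad
\langle\id\times g\rangle\langle p,q\rangle:=\{\langle p,r\rangle:r\in g(q)\}.\]

\begin{definition}[Weihrauch reducibility]
A function $F:\subseteq\Baire\to\Baire$ \emph{realizes} $f:\subseteq\mathbf X\mto\mathbf Y$ if $\delta_YF\sqsubseteq f\delta_X$. A problem is \emph{computable} if it has a computable realizer. We write $f\leqW g$ if there are computable $H,K:\subseteq\Baire\to\Baire$ such that $K\langle\id,GH\rangle$ realizes $f$ whenever $G$ realizes $g$.
\end{definition}

This is a preorder. Clearly $f'\sqsubseteq f$ implies $f\leqW f'$, and $bga\leqW g$ holds for computable $a,b$. The nowhere defined problems form the least degree $0$. Following \cite{BP18}, we attach a greatest element $\infty$ to the degrees and set $g\star\infty=\infty\star g=\infty$ for all $g$.

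The \emph{realizer version} $f^\rv:=\delta_Y^{-1}f\delta_X$ has the same realizers as $f$, so $f^\rv\equivW f$. Moreover, $(gh)^\rv=g^\rv h^\rv$, since $\delta\delta^{-1}$ is the identity for every representation $\delta$. Hence the sets of degrees in the definitions of $\star$ and $\to$ do not change if we admit only problems of type $\subseteq\Baire\mto\Baire$. For such problems,
\begin{equation}
\label{eq:red}
f\leqW g\iff K\langle\id,gH\rangle\sqsubseteq f\text{ for some computable }H,K.
\end{equation}
Here ``$\Leftarrow$'' holds because every realizer of $g$ tightens $g$. For ``$\Rightarrow$'', let $p\in\dom(f)$. A realizer with domain exactly $\dom(g)$ shows that $H(p)\in\dom(g)$, and every $q\in gH(p)$ equals $GH(p)$ for some realizer $G$, so that $K\langle p,q\rangle\in f(p)$.

\section{Compositional products and implications}
\label{sec:main}

By the preceding remarks, we may take all problems in this section to be problems on $\Baire$.

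\subsection{Universal versions}

Let $(H_n,K_n)_{n\in\mathbb N}$ be an effective list of all pairs of partial functions on $\Baire$ computed by Turing machines. Let $\iota_n(p):=np$ be the sequence $p$ with $n$ put in front.

\begin{definition}
The \emph{universal version} of $g$ is the problem $g^\uv$ given by
\[g^\uv(np):=\bigl(K_n\langle\id,gH_n\rangle\bigr)(p).\]
\end{definition}

\begin{lemma}[Universality]
\label{lem:universal}
$f\leqW g\iff(\exists n)\;g^\uv\iota_n\sqsubseteq f$. Moreover, $g^\uv\equivW g$.
\end{lemma}
\begin{proof}
The first claim restates \eqref{eq:red}, and for $f=g$ it gives $g\leqW g^\uv$. A universal machine computes $H(np):=H_n(p)$ and $K\langle np,q\rangle:=K_n\langle p,q\rangle$. Since $g^\uv=K\langle\id,gH\rangle$, we also have $g^\uv\leqW g$.
\end{proof}

\subsection{Residuals}

For problems $e$ and $f$ with the same target space, the \emph{residual} $e\backslash f$ asks for an instance of $e$ all of whose solutions solve the given instance of $f$:
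\[(e\backslash f)(p):=\{q:\emptyset\neq e(q)\subseteq f(p)\}.\]

\begin{lemma}[Residuation]
\label{lem:residual}
Let $\dom(g)\neq\emptyset$. Then $\dom(g^\uv\backslash f)=\dom(f)$, and
\[g^\uv h\sqsubseteq f\iff h\sqsubseteq g^\uv\backslash f.\]
\end{lemma}
\begin{proof}
Fix $s\in\dom(g)$. The function $\langle s,q\rangle\mapsto q$, defined on the pairs with this first component, is reducible to $g$: query the first component and ignore the answer. By Lemma~\ref{lem:universal}, every singleton $\{q\}$ is therefore a value of $g^\uv$. So $(g^\uv\backslash f)(p)$ is non-empty exactly if $f(p)$ is. Now both sides of the equivalence say that $\emptyset\neq h(p)\subseteq(g^\uv\backslash f)(p)$ for all $p\in\dom(f)$.
\end{proof}

\subsection{Composition and implication}

\begin{proposition}
\label{prop:cycle}
Let $\dom(g)\neq\emptyset$. Then the following are equivalent:
\begin{enumerate}
\item $f\leqW g^\uv h^\uv$,
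\item $f\leqW g'h'$ for some $g'\leqW g$ and $h'\leqW h$,
\item $g^\uv\backslash f\leqW h$.
\end{enumerate}
\end{proposition}
\begin{proof}
``$(1)\Rightarrow(2)$'' By Lemma~\ref{lem:universal} we can take $g'=g^\uv$ and $h'=h^\uv$.

``$(2)\Rightarrow(3)$'' By \eqref{eq:red} there are computable $H,K$ with
\[\underbrace{K\langle\id\times g'\rangle}_{=:\,g''}\circ\underbrace{\langle\id,h'H\rangle}_{=:\,h''}
=K\langle\id,g'h'H\rangle\sqsubseteq f.\]
Since $g''\leqW g'\leqW g$, Lemma~\ref{lem:universal} gives an $n$ with $g^\uv\iota_n\sqsubseteq g''$. Then $g^\uv\iota_nh''\sqsubseteq f$, and so $\iota_nh''\sqsubseteq g^\uv\backslash f$ by Lemma~\ref{lem:residual}. Thus $g^\uv\backslash f\leqW h''\leqW h'\leqW h$.

``$(3)\Rightarrow(1)$'' Lemma~\ref{lem:universal} gives an $m$ with $h^\uv\iota_m\sqsubseteq g^\uv\backslash f$. Then $g^\uv h^\uv\iota_m\sqsubseteq f$ by Lemma~\ref{lem:residual}, and hence $f\leqW g^\uv h^\uv$.
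\end{proof}

The theorem can now be read off.

\begin{theorem}[\name{Brattka} \& \name{Pauly} \cite{BP18}]
\label{thm:main}
For all problems $f,g,h$ on represented spaces:
\begin{enumerate}
\item The maximum $g\star h$ exists, and it is attained with $g'\equivW g$ and $h'\equivW h$.
\item The minimum $(g\to f)$ exists. It is $\infty$ exactly if $\dom(g)=\emptyset\neq\dom(f)$.
\item $f\leqW g\star h\iff(g\to f)\leqW h$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\dom(g)\neq\emptyset$. The implication $(2)\Rightarrow(1)$ of Proposition~\ref{prop:cycle}, applied to $f=g'h'$, shows that $g^\uv h^\uv$ is the maximum. The equivalence $(1)\Leftrightarrow(3)$ then reads $f\leqW g\star h\iff g^\uv\backslash f\leqW h$, so $g^\uv\backslash f$ is the minimum.

Let $\dom(g)=\emptyset$. Then every $g'\leqW g$ is nowhere defined, and so is every $g'h'$. Hence $g\star h=0$ for all $h\neq\infty$. If $f$ is nowhere defined, then every $h$ satisfies $f\leqW g\star h$ and the minimum is $0$. Otherwise only $h=\infty$ does.
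\end{proof}

The convention for $\infty$ extends (3) to this element, with $(\infty\to f)=0$ for all $f$ and $(g\to\infty)=\infty$ for $g\neq\infty$.

\section{Appendix: The original representatives}
\label{sec:appendix}

In \cite{BP18} the two operations are defined by explicit problems, which are then shown to attain the extrema. We derive this formulation from Theorem~\ref{thm:main}. Function spaces enter only because they occur in the statement.

Let $\Phi$ be the standard representation of partial continuous functions on $\Baire$ given by a universal machine, and let $\delta_Y^{\mathrm{cyl}}\langle q,r\rangle:=\delta_Y(q)$. In the represented space $\mathcal M(\mathbf Y,\mathbf V)$, each $p\in\Baire$ names the problem $\delta_V\Phi_p(\delta_Y^{\mathrm{cyl}})^{-1}$. The \emph{transposition} of $g:\subseteq\mathbf X\mto\mathbf Y$ is
\[g^\tr_{\mathbf V}:\subseteq\mathcal M(\mathbf Y,\mathbf V)\times\mathbf X\mto\mathbf V,\quad(\varphi,x)\mapsto\varphi g(x).\]
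For $f:\subseteq\mathbf U\mto\mathbf V$ and arbitrary $h$, the representatives of \cite{BP18} are, in our notation,
\[P:=(\id\times g)\circ h^\tr_{\Baire\times\mathbf X}\qquad\text{and}\qquad I:=g^\tr_{\mathbf V}\backslash f.\]
If $\dom(g)=\emptyset$, the implication of \cite{BP18} is by definition $0$ or $\infty$, just as in Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:transposition}
We have $g^\tr_{\mathbf V}\leqW g$. For every $e:\subseteq\Baire\mto\mathbf V$ with $e\leqW g$ there is a computable function $k$ with $g^\tr_{\mathbf V}k\sqsubseteq e$.
\end{lemma}
\begin{proof}
If $p$ names $\varphi$ and $q$ names a point of $g(x)\subseteq\dom(\varphi)$, then $\Phi_p\langle q,q\rangle$ names a point of $\varphi g(x)$. This gives the reduction.

Now let $K\langle\id,g^\rv H\rangle\sqsubseteq e^\rv$ as in \eqref{eq:red}. The smn-theorem \cite{Wei00} provides a total computable $S$ with $\Phi_{S(p)}\langle q,r\rangle=K\langle p,q\rangle$ whenever the right-hand side is defined. For $p\in\dom(e)$, let $k(p)=(\varphi,x)$ be the point named by $\langle S(p),H(p)\rangle$. Then $x\in\dom(g)$, and $K\langle p,q\rangle$ names a point of $e(p)$ for every name $q$ of a point of $g(x)$. Hence $\emptyset\neq\varphi g(x)\subseteq e(p)$.
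\end{proof}

\begin{proposition}
$P\equivW g\star h$. If $\dom(g)\neq\emptyset$, then $I\equivW(g\to f)$.
\end{proposition}
\begin{proof}
We abbreviate $(g^\rv)^\uv$ by $g^\uv$, and likewise for $h$.

The factors of $P$ reduce to $g$ and $h$, so $P\leqW g\star h$. For the converse, write $g^\uv=K\langle\id,g^\rv H\rangle$ as in Lemma~\ref{lem:universal}. Then $g^\uv=b\circ(\id\times g)\circ a$ for the computable problems $a(p):=(p,\delta_XH(p))$ and $b(p,y):=K\langle p,\delta_Y^{-1}(y)\rangle$. As $ah^\uv\leqW h$, Lemma~\ref{lem:transposition} gives a computable $k$ with $h^\tr_{\Baire\times\mathbf X}k\sqsubseteq ah^\uv$. Thus $bPk\sqsubseteq g^\uv h^\uv$, and $g\star h\leqW P$.

For the implication, Lemma~\ref{lem:transposition} gives a computable $k$ with $g^\tr_{\mathbf V}k\sqsubseteq\delta_Vg^\uv$. Let $p$ name $u\in\dom(f)$. The set $(g^\uv\backslash f^\rv)(p)$ is non-empty by Lemma~\ref{lem:residual}. Each of its elements $q$ satisfies $\emptyset\neq\delta_Vg^\uv(q)\subseteq f(u)$, and hence $k(q)\in I(u)$. So $\dom(I)=\dom(f)$ and $I\leqW g^\uv\backslash f^\rv\equivW(g\to f)$. Finally, $g^\tr_{\mathbf V}I\sqsubseteq f$ yields $f\leqW g\star I$, and therefore $(g\to f)\leqW I$.
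\end{proof}

\section{Comparison to other proofs}
\label{sec:comparison}

The proof of \name{Brattka} \& \name{Pauly} \cite{BP18} already applies a residual to a modified version of $g$, namely its transposition. The difference lies in how an outer reduction $K$ is stored. They store the function $q\mapsto K\langle p,q\rangle$, which depends on the instance $p$. This calls for a space of functions and for currying, once for the product and again for the implication. We store the number of the reduction and keep $p$ as data. The bookkeeping is thereby done once, in the definition of $g^\uv$, and the only index ever chosen comes from Lemma~\ref{lem:universal}.

The representatives of the product on Baire space given in \cite{BGP21}, by \name{Westrick} \cite{Wes21} and by \name{Brattka} \cite{Bra26} dispense with $\mathcal M(\mathbf Y,\mathbf V)$. Their maximality still rests on computing a code of a function from the instance, and the minimality of the implication then requires a second argument. In Proposition~\ref{prop:cycle} the product has no proof of its own: its maximality is the composite of the two steps that characterize the implication.

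The closest earlier argument for the product is that of \name{Nobrega} \& \name{Pauly} \cite[Section~2.1]{NP19}. They show that every degree contains a transparent cylinder, and that composing such representatives gives the compositional product. They construct these representatives from $\mathcal M(\Baire,\Baire)$, and verify transparency and the cylinder property separately. Lemma~\ref{lem:universal} takes the place of both properties and holds essentially by definition. It is a form of the universal one-query computation studied by \name{Kihara} \cite{Kih22}. Numbers of Turing functionals also appear in the instances of the parallel quotient of \name{Goh}, \name{Pauly} \& \name{Valenti} \cite[Definition~9.1]{GPV24}. For the implication, we know of no published proof that differs essentially from the original one.

\begin{thebibliography}{10}

\bibitem{Bra26}
V.~Brattka.
Loops, inverse limits and non-determinism.
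\emph{Logical Methods in Computer Science} 22(4:3), 2026. arXiv:2501.17734.

\bibitem{BGM12}
V.~Brattka, G.~Gherardi and A.~Marcone.
The Bolzano--Weierstrass theorem is the jump of weak K\H{o}nig's lemma.
\emph{Annals of Pure and Applied Logic} 163:623--655, 2012.

\bibitem{BGP21}
V.~Brattka, G.~Gherardi and A.~Pauly.
Weihrauch complexity in computable analysis.
In \emph{Handbook of Computability and Complexity in Analysis}, Springer, 2021. arXiv:1707.03202.

\bibitem{BP18}
V.~Brattka and A.~Pauly.
On the algebraic structure of Weihrauch degrees.
\emph{Logical Methods in Computer Science} 14(4:4):1--36, 2018. arXiv:1604.08348.

\bibitem{GPV24}
J.~L.~Goh, A.~Pauly and M.~Valenti.
The weakness of finding descending sequences in ill-founded linear orders.
arXiv:2401.11807.

\bibitem{HH85}
C.~A.~R.~Hoare and J.~He.
\emph{The Weakest Prespecification}.
Technical Monograph PRG-44, Oxford University Computing Laboratory, 1985.

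\bibitem{Kih22}
T.~Kihara.
Rethinking the notion of oracle: A prequel to Lawvere--Tierney topologies for computability theorists.
arXiv:2202.00188.

\bibitem{NP19}
H.~Nobrega and A.~Pauly.
Game characterizations and lower cones in the Weihrauch degrees.
\emph{Logical Methods in Computer Science} 15(3:11), 2019. arXiv:1511.03693.

\bibitem{Wei00}
K.~Weihrauch.
\emph{Computable Analysis}.
Springer, 2000.

\bibitem{Wes21}
L.~Westrick.
A note on the diamond operator.
\emph{Computability} 10(2):107--110, 2021. arXiv:2001.09372.

\end{thebibliography}

\end{document}
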